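\documentclass[11pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=3cm]{geometry}
\usepackage{hyperref}

\newtheorem{definition}{Definition}
\newtheorem{theorem}{Theorem}
\newtheorem{step}{Step}
\newtheorem{lemma}{Lemma}

\DeclareMathOperator{\Vol}{Vol}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\sign}{sign}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\re}{Re}
\def\R{\mathbb{R}}
\def\E{\mathcal{E}}
\def\F{\mathcal{F}}
\def\PP{\mathcal{P}}
\def\LL{\mathcal{L}}
\def\eps{\varepsilon}

\title[Ellipsoids in Hilbert space with given intrinsic volumes]{Uniqueness and sharp stability of an ellipsoid\\ in Hilbert space with given intrinsic volumes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Myroshnychenko, Tatarko and Yaskin recently proved that an ellipsoid in $\R^n$ is determined by its intrinsic volumes, as conjectured by Gusakova and Zaporozhets. We prove this for ellipsoids in Hilbert space, as a consequence of a comparison principle. We also find, up to absolute constants, how much the semiaxes can change when the intrinsic volumes are perturbed, both in each finite dimension and in Hilbert space.
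\end{abstract}

\maketitle

\section{Introduction}

\subsection{Intrinsic volumes}

Let $B^n$ be the Euclidean unit ball and $\kappa_k=\pi^{k/2}/\Gamma(\frac k2+1)$. The Steiner formula
\[
\Vol(K+tB^n)=\sum_{k=0}^n\kappa_{n-k}V_k(K)t^{n-k}
\]
assigns to a convex compact set $K\subset\R^n$ its \emph{intrinsic volumes} $V_k(K)$; one puts $V_k(K)=0$ for $k>n$. These numbers do not depend on the ambient dimension. Following Sudakov and Chevet, for a convex subset $K$ of a Hilbert space one defines $V_k(K)$ as the supremum of $V_k$ over the finite-dimensional convex compact subsets of $K$ (see \cite{Chevet,KZ2}).

By an \emph{ellipsoid} with semiaxes $a_1\ge a_2\ge\dots\ge0$ we mean an isometric copy of
\[
\Big\{(a_ix_i)_{i\ge1}:\ \sum x_i^2\le1\Big\}\subset\ell^2,\qquad\text{where }\sum a_i^2<\infty .
\]
Finite-dimensional ellipsoids are included. The summability condition cannot be dropped in what follows, since without it $V_k=\infty$ for every $k\ge1$ (see \eqref{size} below). Two ellipsoids are \emph{congruent} if they have the same semiaxes.

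In 2017 Gusakova and Zaporozhets conjectured that ellipsoids in $\R^n$ with equal intrinsic volumes are congruent. Petrov and Tarasov \cite{PT} proved this for $n=3$. Myroshnychenko, Tatarko and Yaskin proved the analogue for dual volumes \cite{MTY1}, and very recently the conjecture itself for every finite $n$ \cite{MTY2}. Their proof inverts a finite matrix and uses the volume $V_n$ and the polar ellipsoid, which are not available in infinite dimension. Our first result removes the restriction on the dimension.

\begin{theorem}\label{T1}
If two ellipsoids in Hilbert space have the same intrinsic volumes, then they are congruent. Moreover, if $\E,\E_1,\E_2,\dots$ are ellipsoids and $V_k(\E_m)\to V_k(\E)$ for each $k$, then the semiaxes of $\E_m$ converge to those of $\E$ in $\ell^2$.
\end{theorem}

We deduce it from a statement in which equalities are replaced by inequalities. Let $s_k(\E)$ be the $k$-th elementary symmetric function of the squared semiaxes of $\E$, and put
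\[
v_k=\frac{V_k}{\kappa_k},\qquad \Delta_k=v_k-\sqrt{v_{k-1}v_{k+1}} .
\]

\begin{theorem}\label{T2}
Let $\E,\F$ be ellipsoids with $\Delta_k(\F)\le\Delta_k(\E)$ for all $k\ge1$. Then $s_k(\F)\le s_k(\E)$ and $V_k(\F)\le V_k(\E)$ for all $k\ge1$.
\end{theorem}

\subsection{Stability}

Let $\E$ and $\F$ have semiaxes $(a_i)$ and $(b_i)$. We call them \emph{$\eps$-close} if
\[
e^{-\eps}V_k(\E)\le V_k(\F)\le e^{\eps}V_k(\E)\quad\text{for all }k .
\]
Define
\begin{align*}
\omega(\eps)&=\sup\Big\{\max_i|a_i-b_i|:\ \E,\F\text{ are $\eps$-close},\ V_1(\E)\le 1,\ V_1(\F)\le1\Big\},\\
\Omega_n(\eps)&=\sup\Big\{\max_{i\le n}|\log(a_i/b_i)|:\ \E,\F\text{ are $\eps$-close and $n$-dimensional}\Big\}.
\end{align*}
Note that $\max|a_i-b_i|$ is the Hausdorff distance between the ellipsoids with aligned axes. Throughout, $c,C,C_0,C_1,\dots$ are positive absolute constants, and $X\asymp Y$ means $cY\le X\le CY$.

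\begin{theorem}\label{T3}
There is an absolute constant $C_0$ such that the following holds with $L=\log(1/\eps)$.

\noindent{\rm(a)} If $L\ge C_0$, then
\[
\omega(\eps)\asymp\frac{\log L}{L^{3/2}} .
\]
{\rm(b)} If $n\ge2$ and $L\ge C_0\log n$, then
\[
\Omega_n(\eps)\asymp\frac{\eps^{1/n}}{\min(n,L)}\,\log\Big(2+\frac{n^2}{L}\Big).
\]
\end{theorem}

In particular, the optimal H\"older exponent in $\R^n$ is $1/n$, and $\Omega_n(\eps)\asymp\eps^{1/n}/n$ when $L\ge\max(n^2,C_0\log n)$. Part (b) covers all pairs $(n,\eps)$ for which $\Omega_n(\eps)$ is small: at $L=C_0\log n$ it gives $\Omega_n(\eps)\asymp1$, and $\Omega_n$ is nondecreasing.

The proof of Theorem \ref{T2} shares its algebraic core with \cite{MTY2}. The sums $A_k,B_k$ below, the positivity of their second differences, and the monotonicity of $v_k$ in the $s_j$ all appear there for finite $n$. The new ingredient is a maximum principle for $\Delta_k$ (Lemma \ref{touch}(b)), which takes the place of the matrix argument.

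\subsection{Explicit formulas for intrinsic volumes of ellipsoids}

We use three known facts about an ellipsoid $\E\subset\R^n$ with squared semiaxes $\lambda_1,\dots,\lambda_n>0$. Let $1\le k\le n$, and let $s_j^{(i)}$ be the $j$-th elementary symmetric function of the $\lambda$'s with $\lambda_i$ omitted. Gusakova, Spodarev and Zaporozhets \cite[Theorem 1]{GSZ} showed that
\begin{equation}\label{GSZ}
v_k(\E)=\int_0^\infty\frac{t^{k-1}H_k(t)}{\prod_j\sqrt{1+\lambda_jt^2}}\,dt,\qquad H_k(t)=\sum_{i=1}^n\frac{\lambda_is_{k-1}^{(i)}}{1+\lambda_it^2}.
\end{equation}
Tsirelson's formula gives (see \cite[Theorem 1.1]{KZ1})
\begin{equation}\label{Tsi}
V_k(\E)=\frac{(2\pi)^{k/2}}{k!}\,\mathbb E\sqrt{\det(MM^\top)},
\end{equation}
where the $k$ rows of $M$ are independent $\mathcal N(0,\diag(\lambda_1,\dots,\lambda_n))$ vectors. Finally, the Alexandrov--Fenchel inequality implies (see \cite{Chevet,McM})
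\begin{equation}\label{AF}
(k+1)V_{k-1}V_{k+1}\le kV_k^2 .
\end{equation}

\section{Proof of Theorems \ref{T1} and \ref{T2}}

We encode an ellipsoid by the entire function $P_\E(x)=\prod(1+a_i^2x)=\sum s_k(\E)x^k$, whose zeros determine the semiaxes. Let $\PP$ be the class of entire functions $P=\sum p_jx^j$ with $p_j\ge0$ and $p_0>0$. The coefficients of a second function $R$ are denoted by $r_j$, and $R\preceq P$ means that $r_j\le p_j$ for all $j$. Let $\LL\subset\PP$ consist of the functions
\[
p_0e^{\gamma x}\prod_i(1+\lambda_ix),\qquad \gamma\ge0,\quad \lambda_i\ge0,\quad\sum\lambda_i<\infty .
\]
Each of them is a locally uniform limit of polynomials from $\LL$. By Newton's inequalities its coefficients form a log-concave sequence, and the nonzero ones form an initial segment.

\begin{definition}
For $P\in\PP$, $k\ge0$ and $t>0$ put
\[
Q(t)=\sqrt{P(t^2)},\qquad A_k(t)=\sum_{j<k}(k-j)p_jt^{2j-k},\qquad B_k(t)=\sum_{j>k}(j-k)p_jt^{2j-k},
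\]
and, with an arbitrary $\tau>0$,
\begin{equation}\label{def}
v_k(P)=\tau^{-k}Q(\tau)-\int_0^\tau\frac{B_k}{Q}\,\frac{dt}t-\int_\tau^\infty\frac{A_k}{Q}\,\frac{dt}t .
\end{equation}
\end{definition}

Write $U_k(t)=\sum_{j<k}p_jt^{2j}$, so that $U_k\le Q^2$. We have $B_k=O(t^{k+2})$ at zero and $A_k/Q\le kt^{-k}\sqrt{U_k}=O(1/t)$ at infinity. Hence the integrals converge and, by dominated convergence, $v_k$ is continuous on $\PP$ under locally uniform convergence. The choice of $\tau$ is irrelevant, because
\begin{equation}\label{BA}
t\,(t^{-k}Q)'=(B_k-A_k)/Q .
\end{equation}
Letting $\tau\to0$ gives $v_0(P)=\sqrt{p_0}$. Letting $\tau\to\infty$ gives $v_k(P)=\sqrt{p_k}$ if $P$ is a polynomial of degree at most $k$. A change of variable gives
\begin{equation}\label{hom}
v_k\big(\alpha P(\theta^2\,\cdot\,)\big)=\sqrt\alpha\,\theta^k\,v_k(P),\qquad \alpha,\theta>0 .
\end{equation}
For $P\in\LL$ we define $\Delta_k(P)$ from the numbers $v_j(P)$ as before; it obeys \eqref{hom} too. The next two lemmas are proved in Section \ref{S3}.

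\begin{lemma}\label{basic}
For every ellipsoid, $v_k(P_\E)=v_k(\E)$. For $P\in\LL$ and $k\ge1$ we have $v_k\ge0$ and
\begin{gather}
\tfrac14p_k\le v_k^2\le(k+1)p_k,\label{size}\\
\frac{v_k}{4(k+1)}\le\Delta_k\le v_k,\label{gap}\\
p_{k+1}v_{k-1}\le p_kv_{k+1},\qquad p_{k-1}v_{k+1}\le p_kv_{k-1}.\label{inter}
\end{gather}
\end{lemma}

\begin{lemma}\label{touch}
Let $P,R\in\LL$, $R\preceq P$ and $k\ge1$. Then

{\rm(a)} $v_k(R)\le v_k(P)$;

{\rm(b)} if $r_k=p_k>0$, then $\Delta_k(R)\ge\Delta_k(P)$.
\end{lemma}

\begin{step}\label{comp}
Let $P,R\in\LL$, $p_0=r_0=1$, and $\Delta_k(R)\le\Delta_k(P)$ for all $k\ge1$. Then $R\preceq P$.
\end{step}

\begin{proof}
By \eqref{size} and \eqref{gap},
\[
r_k\le64(k+1)^2\Delta_k(R)^2\le64(k+1)^2\Delta_k(P)^2\le64(k+1)^3p_k .
\]
Fix $\theta>1$. By this bound, $r_k=0$ whenever $p_k=0$, and over the remaining $k\ge0$ the ratio $r_k/(\theta^{2k}p_k)$ attains a maximum $\alpha\ge1$. Suppose that $\alpha>1$. Then the maximum is attained at some $k\ge1$. The function $\tilde P(x)=\alpha P(\theta^2x)$ satisfies $R\preceq\tilde P$, with equality of the $k$-th coefficients. Lemma \ref{touch}(b) gives
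\[
\sqrt\alpha\,\theta^k\Delta_k(P)=\Delta_k(\tilde P)\le\Delta_k(R)\le\Delta_k(P).
\]
This is impossible, as $p_k>0$ implies $\Delta_k(P)>0$. Thus $r_k\le\theta^{2k}p_k$ for all $k$, and we let $\theta\to1$.
\end{proof}

Step \ref{comp} and Lemma \ref{touch}(a) prove Theorem \ref{T2}. Applying Step \ref{comp} in both directions, we see that a function $P\in\LL$ with $p_0=1$ is determined by the numbers $v_k(P)$. This gives the first claim of Theorem \ref{T1}.

\begin{step}
The second claim of Theorem \ref{T1} holds.
\end{step}

\begin{proof}
The sums $s_1(\E_m)$ are bounded by \eqref{size}. So every subsequence has a further subsequence along which $a_i(\E_m)\to b_i$ for each $i$ and $s_1(\E_m)\to\gamma+\sum b_i^2$ with $\gamma\ge0$. Since $a_i(\E_m)^2\le s_1(\E_m)/i$, the functions $P_{\E_m}$ then converge locally uniformly to $R(x)=e^{\gamma x}\prod(1+b_i^2x)$. By continuity $v_k(R)=v_k(P_\E)$ for all $k$, whence $R=P_\E$. Comparing zeros, we find that the $b_i$ are the semiaxes of $\E$, and then $\gamma=0$. Coordinatewise convergence together with convergence of the norms implies convergence in $\ell^2$.
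\end{proof}

\section{Proof of Lemmas \ref{basic} and \ref{touch}}\label{S3}

\subsection{Proof of Lemma \ref{basic}}

Let $\pi_n$ be the projection of $\ell^2$ onto the first $n$ coordinates. On any fixed finite-dimensional subspace $\pi_n$ tends to an isometry, so $V_k(\pi_nK)\to V_k(K)$ for every finite-dimensional convex compact $K\subset\E$. Since $\pi_nK\subset\pi_n\E\subset\E$, it follows that $V_k(\pi_n\E)\to V_k(\E)$. By continuity and homogeneity it is therefore enough to consider $P=P_\E=\prod_{i=1}^n(1+\lambda_ix)$ with all $\lambda_i>0$. For $k>n$ we have $p_k=v_k=v_{k+1}=0$ and there is nothing to prove. Let $1\le k\le n$.

From $p_j=s_j^{(i)}+\lambda_is_{j-1}^{(i)}$ we get, as in \cite{MTY2},
\[
\frac{U_k}{1+\lambda_it^2}=\sum_{j\le k-2}s_j^{(i)}t^{2j}+\frac{s_{k-1}^{(i)}t^{2k-2}}{1+\lambda_it^2}.
\]
Multiply by $\lambda_it$ and sum over $i$, using $\sum_i\lambda_is_j^{(i)}=(j+1)p_{j+1}$. The result is $U_kQ'/Q=\frac12U_k'+t^{2k-1}H_k$. Together with $A_k=t^{-k}(kU_k-\frac12tU_k')$ and \eqref{BA}, this yields
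\begin{equation}\label{forms}
\frac{t^{k-1}H_k}{Q}=-\frac{Q}{2t^k}\Big(\frac{U_k}{Q^2}\Big)'
=-\Big(\frac{U_k}{t^kQ}\Big)'-\frac{A_k}{tQ}
=\Big(\frac{Q^2-U_k}{t^kQ}\Big)'-\frac{B_k}{tQ}.
\end{equation}
Integrate the last expression over $(0,\tau)$ and the preceding one over $(\tau,\infty)$. The boundary terms at $0$ and $\infty$ vanish, so \eqref{GSZ} turns into \eqref{def}. Thus $v_k(\E)=v_k(P)$.

By \eqref{forms}, $U_k/Q^2$ decreases from $1$ to $0$. Since $t^{-k}Q\ge\sqrt{p_k}$, the second expression in \eqref{forms} gives $v_k\ge\frac12\sqrt{p_k}$. In \eqref{Tsi} we have $\mathbb E\det(MM^\top)=k!\,p_k$ by the Cauchy--Binet formula. So Jensen's inequality gives $v_k^2\le\beta_kp_k$ with $\beta_k=2^k\Gamma(\frac k2+1)^2/k!$. Here $\beta_0=1$, $\beta_1=\pi/2$ and $\beta_{k+2}=\frac{k+2}{k+1}\beta_k$, hence $\beta_k\le k+1$. This proves \eqref{size}.

The numbers $g_k=\kappa_k^2/(\kappa_{k-1}\kappa_{k+1})$, $k\ge0$, decrease, since $(\log\Gamma)''$ does. Hence $g_k^2\le g_{k-1}g_k=\frac{k+1}k$, and \eqref{AF} gives
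\[
\sqrt{v_{k-1}v_{k+1}}\le\Big(\frac k{k+1}\Big)^{1/4}v_k\le\Big(1-\frac1{4(k+1)}\Big)v_k .
\]
This proves \eqref{gap}.

For $k=n$ the inequalities \eqref{inter} are trivial, so let $k<n$. Put $h=t^{k-1}/Q$. Then $U_k/Q^2=U_{k-1}/Q^2+p_{k-1}h^2$, and \eqref{forms} gives
\[
\frac{t^kH_k}{Q}=-\frac{Q}{2t^{k-1}}\Big(\frac{U_{k-1}}{Q^2}\Big)'-p_{k-1}h' .
\]
For $k\ge2$ the two terms on the right integrate to $v_{k-1}$ and $0$. For $k=1$ they integrate to $0$ and $1=v_0$. Therefore
\begin{equation}\label{pair}
v_{k-1}=\int_0^\infty\frac{t^kH_k}{Q}\,dt,\qquad v_{k+1}=\int_0^\infty\frac{t^kH_{k+1}}{Q}\,dt .
\end{equation}
By Newton's inequalities,
\begin{align*}
p_ks_k^{(i)}-p_{k+1}s_{k-1}^{(i)}&=(s_k^{(i)})^2-s_{k-1}^{(i)}s_{k+1}^{(i)}\ge0,\\
p_ks_{k-1}^{(i)}-p_{k-1}s_k^{(i)}&=\lambda_i\big((s_{k-1}^{(i)})^2-s_{k-2}^{(i)}s_k^{(i)}\big)\ge0 .
\end{align*}
So $p_{k+1}H_k\le p_kH_{k+1}$ and $p_{k-1}H_{k+1}\le p_kH_k$ (the latter is also used in \cite{MTY2}). Now \eqref{inter} follows from \eqref{pair}.\qed

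\subsection{Proof of Lemma \ref{touch}}

For functions $P_2\preceq P_1$ in $\PP$, with corresponding $Q_2\le Q_1$, consider the nonnegative measure $d\mu=(1/Q_2-1/Q_1)\,dt/t$ on $(0,\infty)$.

Suppose that the coefficients of $P_1$ and $P_2$ agree in degrees $j\le k$, where $k\ge0$. Then $Q_1-Q_2=O(t^{2k+2})$ at zero, and for $l\le k+1$ the two functions have the same $A_l$. Letting $\tau\to0$ in \eqref{def} we get
\begin{equation}\label{dA}
v_l(P_1)-v_l(P_2)=\int_0^\infty A_l\,d\mu,\qquad l\le k+1 .
\end{equation}
Suppose instead that the coefficients agree in degrees $j\ge k$, where $k\ge1$. Then for $l\ge k-1$ the two functions have the same $B_l$. At infinity $Q_1^2-Q_2^2=O(t^{2k-2})$. Hence $Q_1-Q_2=O(t^{k-1})$, and even $Q_1-Q_2=O(t^{k-2})$ if the $k$-th coefficient is positive. Letting $\tau\to\infty$ we get
\begin{equation}\label{dB}
v_l(P_1)-v_l(P_2)=\int_0^\infty B_l\,d\mu
\end{equation}
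for $l\ge k$, and also for $l=k-1$ if the $k$-th coefficient is positive.

Put $S=\sum_{j<k}p_jx^j+\sum_{j\ge k}r_jx^j\in\PP$, so that $R\preceq S\preceq P$. By \eqref{dA} with $k-1$ in place of $k$ and by \eqref{dB}, we have $v_k(P)\ge v_k(S)\ge v_k(R)$. This is (a).

Now let $r_k=p_k>0$. If $p_{k+1}=0$, then $P$ and $R$ are polynomials of degree $k$, and $\Delta_k=\sqrt{p_k}$ for both. Otherwise $v_{k\pm1}(P)>0$. Rescaling the variable in both functions, we may assume by \eqref{hom} that
\[
v_{k-1}(P)=v_{k+1}(P).
\]
Then \eqref{inter} gives $p_{k-1}\le p_k$ and $r_{k+1}\le p_{k+1}\le p_k=r_k$. By log-concavity,
\[
p_0\le p_1\le\dots\le p_k,\qquad r_k\ge r_{k+1}\ge\cdots .
\]
Form the sums $A_l$ from $P$ and the sums $B_l$ from $R$, and put $p_{-1}=0$. Comparing coefficients, we obtain
\begin{align*}
t\,(A_{k-1}-2A_k+A_{k+1})&=(1-t)^2A_k+\sum_{j\le k}(p_j-p_{j-1})t^{2j-k}\ge0,\\
t\,(B_{k-1}-2B_k+B_{k+1})&=(1-t)^2B_k+\sum_{j>k}(r_{j-1}-r_j)t^{2j-k}\ge0 .
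\end{align*}
Let $D=2v_k-v_{k-1}-v_{k+1}$. The function $S$ agrees with $P$ in degrees $j\le k$ and with $R$ in degrees $j\ge k$. Hence \eqref{dA} and the first inequality give $D(P)\le D(S)$, while \eqref{dB} and the second one give $D(S)\le D(R)$. By our normalization and the inequality between the arithmetic and geometric means,
\[
2\Delta_k(P)=D(P)\le D(R)\le2\Delta_k(R).
\]
This is (b).\qed

\section{Proof of Theorem \ref{T3}}

The upper bounds rest on Lemma \ref{test} and the lower bounds on Lemma \ref{points}. Both are proved in Section \ref{S5}.

\begin{lemma}\label{test}
Let $m\ge3$, $3\le M\le e^m$ and $y>0$. Let $g$ be a real integrable function with compact support whose Cauchy transform $G(\xi)=\int\frac{g(u)}{u-\xi}\,du$ satisfies $|G|\le e^{-m}$ on the line $\im\xi=y$. Suppose that $g\ge1$ on an interval $I$ with length $\ell$ and midpoint $u_0$, and that
\begin{equation}\label{tail}
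\int_{\R\setminus I}\frac{\ell\,|g(u)|}{(u-u_0)^2}\,du\le M .
\end{equation}
Then $\ell\le64\,y\,(\log M)/m$.
\end{lemma}

Note that \eqref{tail} holds whenever $|g|\le M/4$.

\begin{lemma}\label{points}
For all integers $m\ge1$ and $1\le d\le4^m$ there are points $x_1\ge\dots\ge x_{m+d}$ and $y_1\ge\dots\ge y_{m+d}$ in $[-1,1]$ such that
\[
\sum_jx_j^l=\sum_jy_j^l\quad(1\le l\le m),\qquad\max_j|x_j-y_j|\ge c\,\frac{\log(d+1)}m .
\]
\end{lemma}

In Steps \ref{coef}--\ref{upb} the ellipsoids $\E,\F$ are $\eps$-close, $P=P_\E$ and $R=P_\F$.

\begin{step}\label{coef}
For all $k$ we have $e^{-34k\eps}p_k\le r_k\le e^{34k\eps}p_k$.
\end{step}

\begin{proof}
Write $v_k,\Delta_k$ for the values at $\E$. By \eqref{gap}, for $k\ge1$,
\[
\Delta_k(\F)\le e^\eps v_k-e^{-\eps}(v_k-\Delta_k)\le e^\eps(\Delta_k+2\eps v_k)\le e^\eps\big(1+8(k+1)\eps\big)\Delta_k\le e^{17k\eps}\Delta_k .
\]
The right-hand side is $\Delta_k(e^{17\eps}\E)$. So Theorem \ref{T2} gives the upper bound for $r_k$, and the lower one follows by symmetry.
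\end{proof}

For fixed $n$, the exponent $1/n$ could now be read off from Ostrowski's theorems on perturbation of roots \cite{Ost}. To get the sharp bounds we use that the roots are real.

\begin{step}
The upper bound in Theorem \ref{T3}(a) holds.
\end{step}

\begin{proof}
Since $V_1\le1$ and $\kappa_1=2$, \eqref{size} gives $\sum a_j^2\le1$ and $\sum b_j^2\le1$. So $p_k,r_k\le1/k!$, and Step \ref{coef} gives $|p_k-r_k|\le34k\eps/k!$. Thus $|P(z)-R(z)|\le34\eps|z|e^{|z|}$ for complex $z$.

Put $y=2/\sqrt L$, and let $z=-\xi^{-2}$ with $\im\xi\ge y$. Then $|z|\le L/4$ and
\[
\frac1{|R(z)|}=\prod_j\Big|1+\frac{b_j^2}{\xi^2-b_j^2}\Big|\le\prod_j\Big(1+\frac{b_j^2}{y^2}\Big)\le e^{L/4}.
\]
Therefore $|P(z)/R(z)-1|\le34e^{-L/2}|\xi|^{-2}$, which is at most $\frac12$ for large $L$.

Let $\nu(u)=\#\{j:a_j>|u|\}-\#\{j:b_j>|u|\}$ for $u\neq0$. Then $\int|u\nu(u)|\,du\le2$. Since $\int_{-a}^a\frac{|u|}{u-\xi}\,du=\xi\log(1-a^2/\xi^2)$, the Cauchy transform of $|u|\nu(u)$ equals $\xi\log(P(z)/R(z))$, with the branch of the logarithm that vanishes at $\xi=\infty$. On the line $\im\xi=y$ its modulus is at most $34\sqrt L\,e^{-L/2}$.

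Suppose that $a_i-b_i=2\ell$ with $\ell\ge L^{-2}$; smaller differences satisfy the required bound anyway. Let $I=(a_i-\ell,a_i)$. On $I$ we have $\nu\ge1$ and $u\ge\ell$. Thus, for large $L$, the function $g(u)=|u|\nu(u)/\ell$ satisfies the conditions of Lemma \ref{test} with $M=8L^4$ and $m=L/3$. We conclude that $\ell\le CL^{-3/2}\log L$. The case $b_i>a_i$ is symmetric.
\end{proof}

Denote by $\Phi$ the right-hand side in Theorem \ref{T3}(b).

\begin{step}\label{upb}
The upper bound in Theorem \ref{T3}(b) holds.
\end{step}

\begin{proof}
Fix $i$ with, say, $a_i>b_i$, and dilate both ellipsoids so that $a_ib_i=1$. For $j\le n$ put $u_j=a_j^2/(1+a_j^2)$ and $u_j'=b_j^2/(1+b_j^2)$, and let
\[
\nu(u)=\#\{j:u_j>u\}-\#\{j:u_j'>u\}.
\]
This function is supported in $[0,1]$, satisfies $|\nu|\le n$, and has total variation at most $2n$. It is at least $1$ on $I=(u_i',u_i)$, an interval of length $\ell=\tanh(\frac12\log(a_i/b_i))$.

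We shall prove that $\ell\le C\Phi$ with $C$ independent of $C_0$. This suffices. Indeed, from $\log(2+n^2/L)\le3\log n$ and $e^{-L/n}\le\min(1,n/L)$ we get $\Phi\le3(\log n)/L\le3/C_0$. So $\ell\le\frac12$ for large $C_0$, and then $\log(a_i/b_i)\le3\ell$.

Let $G$ be the Cauchy transform of $\nu$. For $|z|<1$ put
\begin{equation}\label{Fz}
F(z)=G(-1/z)=\int\frac{z\,\nu(u)}{1+uz}\,du=\sum_j\log\frac{1+u_jz}{1+u_j'z}=\log\frac{P(1+z)}{R(1+z)}-\log\frac{P(1)}{R(1)} .
\end{equation}
Let $C_1$ be a constant, large enough for Case 2 below and chosen before $C_0$.

\emph{Case 1: $L\le C_1n$.} We have $|F|\le2n$ in the disc $|z|\le\frac12$, and $|F|\le68n\eps$ on its real diameter by Step \ref{coef}. The two-constants theorem in each half-disc gives $|F|\le68n\eps^c$ for $|z|\le\frac14$. For large $C_0$ it follows that $|G|\le e^{-cL/2}$ on the line $\im\xi=4$, and Lemma \ref{test} applies with $m=cL/2$ and $M=4n$. It gives $\ell\le C(\log n)/L$, and in the present case $(\log n)/L\asymp\Phi$.

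\emph{Case 2: $L>C_1n$.} If $\re x\ge0$ and $\lambda\ge0$, then $1+\lambda|x|\le\sqrt2\,|1+\lambda x|$. So for such $x$ Step \ref{coef} gives
\[
|P(x)-R(x)|\le68n\eps R(|x|)\le68n\,2^{n/2}\eps\,|R(x)|\le\tfrac12|R(x)| .
\]
Hence $|F|\le C_2^n\eps$ in the unit disc. By \eqref{Fz} and Cauchy's inequalities,
\begin{equation}\label{mom}
\Big|\int u^l\nu(u)\,du\Big|\le C_2^n\eps,\qquad l\ge0 .
\end{equation}
Let $\nu$ change sign $J$ times. Choose points $t_1<\dots<t_J$ in $(0,1)$ separating its intervals of constant sign, and put $q_j(u)=(u-t_1)\cdots(u-t_j)$, $q_0=1$. The total variation of $\nu$ is at least $2(J+\max|\nu|)$, so $J+\max|\nu|\le n$. Thus $d=\min(n-J-1,\lfloor n/2\rfloor)$ satisfies
\[
d\ge0,\qquad J+1\le n-d,\qquad|\nu|\le2(d+1).
\]
By \eqref{mom}, $|\int q_j\nu|\le(2C_2)^n\eps$ for $j\le J$. The product $q_J\nu$ has constant sign, so $\int|q_J\nu|$ obeys the same bound. Integrating the identity
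\[
\frac1{\xi-u}=\sum_{j=1}^J\frac{q_{j-1}(u)}{q_j(\xi)}+\frac{q_J(u)}{q_J(\xi)(\xi-u)}
\]
against $\nu$, we get $|G(\xi)|\le n(2C_2)^n\eps\,y^{-(n-d)}$ for $\im\xi=y\in(0,1]$.

Take $y=C_3\eps^{1/(n-d)}$, where $C_3\ge1$ is so large that $n(2C_2)^nC_3^{-n/2}\le e^{-2n}$ for all $n$. For large $C_1$ we have $y\le1$. Lemma \ref{test} with $m=2n$ and $M=8(d+1)$ gives
\[
\ell\le\frac Cn\,\eps^{1/(n-d)}\log(d+2)\le\frac Cn\,\eps^{1/n}e^{-d/T}\log(d+2),\qquad T=\frac{n^2}L,
\]
where we used $\frac1{n-d}\ge\frac1n+\frac d{n^2}$. Since $\log(d+2)\le\log(2+T)+d/T$, we obtain $\ell\le C\Phi$.
\end{proof}

\begin{step}\label{ex}
Let $m\ge1$, $1\le d\le4^m$, $n\ge m+d$ and $0<\eps<1$. There are $\eps$-close $n$-dimensional ellipsoids with semiaxes in $[\frac12,2]$ such that
\[
\max_i|a_i-b_i|\ge c\,\eps^{1/(m+1)}\,\frac{\log(d+1)}m .
\]
\end{step}

\begin{proof}
Put $N=m+d$ and $\eta=\eps^{1/(m+1)}/250$; note that $2N\le4^{m+1}$. Take the points from Lemma \ref{points} and set $a_j^2=1+\eta x_j$, $b_j^2=1+\eta y_j$ for $j\le N$, and $a_j=b_j=\frac12$ for $N<j\le n$. Only the $\eps$-closeness needs proof.

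Let $P(z)=\prod_{j\le N}(1+a_j^2z)$ and $R(z)=\prod_{j\le N}(1+b_j^2z)$. We claim that for all complex $z$
\begin{equation}\label{PR}
|P(z)-R(z)|\le4N(10\eta)^{m+1}P(|z|).
\end{equation}
Put $\beta=|1+z|/(1+|z|)$. Both $|1+a_j^2z|$ and $|1+b_j^2z|$ are at most $2(\beta+\eta)(1+a_j^2|z|)$. If $\beta<4\eta$, this bounds $|P(z)|$ and $|R(z)|$ by $(10\eta)^NP(|z|)$, and \eqref{PR} follows. If $\beta\ge4\eta$, we apply the same bound to $m+1$ factors and get $|P(z)|\le(3\beta)^{m+1}P(|z|)$. Moreover, $w=\eta z/(1+z)$ satisfies $|w|\le\eta/\beta\le\frac14$, and the equality of the power sums gives
\[
\Big|\log\frac{R(z)}{P(z)}\Big|=\Big|\sum_j\log\frac{1+y_jw}{1+x_jw}\Big|\le2N\sum_{l>m}\frac{|w|^l}l\le2N\Big(\frac\eta\beta\Big)^{m+1}\le1 .
\]
So $|P(z)-R(z)|\le4N(3\eta)^{m+1}P(|z|)$, and \eqref{PR} is proved.

Fix $k\le N$. By log-concavity there is $\rho>0$ for which $p_k\rho^k$ is a largest term of $P(\rho)$. Cauchy's inequality on the circle $|z|=\rho$ and \eqref{PR} give
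\[
|p_k-r_k|\le4N(N+1)(10\eta)^{m+1}p_k\le(250\eta)^{m+1}p_k=\eps p_k .
\]
Thus $R\preceq e^\eps P$, and by symmetry $P\preceq e^\eps R$. These relations survive multiplication by $(1+z/4)^{n-N}$. By Lemma \ref{touch}(a) and \eqref{hom}, the ellipsoids are $\eps$-close.
\end{proof}

\begin{step}
The lower bounds in Theorem \ref{T3} hold.
\end{step}

\begin{proof}
For (a), use Step \ref{ex} with $m=d=\lceil L\rceil$ and $n=2m$. Then $\max|a_i-b_i|\ge c(\log L)/L$, while $V_1\le C\sqrt L$ for both ellipsoids by \eqref{size}. It remains to shrink them by the factor $C\sqrt L$.

For (b) with $L\le n$, take $m=\lfloor L/2\rfloor$ and $d=\lfloor n/2\rfloor$. Here $d\le4^m$ because $L\ge C_0\log n$. We obtain $\Omega_n(\eps)\ge c(\log n)/L\ge c\Phi/3$.

For (b) with $L>n$, take $d=\max(1,\lfloor n^2/(2L)\rfloor)\le n/2$ and $m=n-d$. Then $\frac1{m+1}-\frac1n\le\frac{2(d-1)}{n^2}\le\frac1L$, so $\eps^{1/(m+1)}\ge\eps^{1/n}/e$. Also $\log(d+1)\asymp\log(2+n^2/L)$. Hence $\Omega_n(\eps)\ge c\Phi$.
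\end{proof}

\section{Proof of Lemmas \ref{test} and \ref{points}}\label{S5}

\subsection{Proof of Lemma \ref{test}}

Assume that $u_0=0$ and put $K=\lceil\log M\rceil$. We test $g$ against the Jackson-type kernel
\[
\varphi(\xi)=\Big(\frac{\sin w}w\Big)^{2K},\qquad w=\frac{8\xi}\ell .
\]
On the real line $\varphi\ge0$. Further, $\varphi\ge\frac23$ where $|w|\le K^{-1/2}$, and $\varphi(u)\le16^{-K}\ell^2/(4u^2)$ outside $I$. By \eqref{tail},
\[
\int g\varphi\ge\frac\ell{6\sqrt K}-\frac{16^{-K}M\ell}4\ge\frac\ell{10\sqrt K}.
\]
On the other hand, $\frac{\sin w}w=\frac12\int_{-1}^1e^{iws}\,ds$. So on the line $\im w=b$ this function is bounded by $e^{|b|}$, and by Plancherel's theorem its squared $L^2$ norm is at most $\pi e^{2|b|}$. Represent $\varphi(u)$ by the Cauchy integral over the boundary of the strip $|\im\xi|<y$. As $|G(\bar\xi)|=|G(\xi)|$, we get
\[
\Big|\int g\varphi\Big|\le\frac{e^{-m}}\pi\int_\R|\varphi(x+iy)|\,dx\le\frac\ell8\,e^{-m+16Ky/\ell}.
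\]
Comparing the two estimates gives $m\le16Ky/\ell+\frac12\log(4K)$. Since $4K\le4(m+1)\le e^m$, we conclude that $\ell\le32Ky/m\le64y(\log M)/m$.\qed

\subsection{Proof of Lemma \ref{points}}

It is enough to find two collections of the same size, at most $m+d$, since both can be completed by copies of $-1$.

If $d<16$, take the points $\cos(\theta+\frac{2\pi j}{m+1})$, $0\le j\le m$, once with $\theta=0$ and once with $\theta=\frac\pi{m+1}$. The power sums of orders up to $m$ do not depend on $\theta$. The two collections consist of the numbers $\cos\frac{\pi l}{m+1}$, $0\le l\le m+1$, with even and with odd $l$, respectively. A number of this form closest to $0$ is at distance at least $c/m$ from the other collection, as required.

Now let $d\ge16$. Put $K=\lfloor\log_{16}d\rfloor$, so that $1\le K\le m/2$, and let $h=1/(2\cdot10^4m)$, $I=(0,Kh)$, $X=[-1,1]\setminus I$. Consider the measure with integer weights
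\[
\sigma=\sum_{j=0}^{2K}(-1)^j\binom{2K}j\frac{(j-1)(j-2)\cdots(j-K)}{K!}\,\delta_{jh}.
\]
It annihilates polynomials of degree less than $K$, has mass $\pm1$ at $0$ and no mass in $I$, and its total variation is at most $16^K$. Let $\nu_1(u)=\sigma((-\infty,u])$. We claim that
\begin{equation}\label{HB}
\Big|\int q\nu_1\Big|\le\int_X|q|\qquad\text{for all real polynomials $q$ with }\deg q<m .
\end{equation}

Let $\int_X|q|=1$, let $f$ be the primitive of $q$ with $f(Kh)=0$, and let $Y=\max_{[-1,1]}|f|$. Bernstein's inequality $|f(z)|\le Ye^{m|\im\arccos z|}$ gives $|f|\le e^{2K}Y$ in the disc $|z|\le K/m$. So the Taylor polynomial $f_0$ of $f$ at $0$ of degree $K-1$ satisfies
\[
|f-f_0|\le\rho:=2(10^{-4}e^2)^KY\qquad\text{on }[0,2Kh].
\]
Since $|f|\le1$ on $[Kh,1]$, we have $|f_0|\le1+\rho$ on $[Kh,2Kh]$. By Chebyshev's bound for the growth of a polynomial outside an interval, $|f_0|\le6^K(1+\rho)$ on $[0,Kh]$. Therefore
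\[
Y\le1+\max_{[0,Kh]}|f|\le7^K(1+\rho).
\]
This gives $\rho\le2(7\cdot10^{-4}e^2)^K(1+\rho)$, whence $\rho\le16^{-K}$. Now $|\int q\nu_1|=|\int(f-f_0)\,d\sigma|\le1$, and \eqref{HB} is proved.

We finish by the classical argument from Markov's moment problem (see \cite{KN}). By \eqref{HB} and the Hahn--Banach theorem there is a function $\nu_2$ supported in $X$, with $|\nu_2|\le1$, such that $\nu=\nu_1+\nu_2$ is orthogonal to all polynomials of degree less than $m$. By weak-$*$ compactness we may choose it so as to maximize $\int u^m\nu_2$. Then $(\int u^l\nu_2)_{l=0}^m$ is a boundary point of the convex set of moment vectors of all functions on $X$ bounded by $1$ in absolute value. A supporting hyperplane at this point gives a polynomial $q\ne0$ of degree at most $m$ with $\int q\nu_2=\int_X|q|$. Thus we may take $\nu_2=\sign q$ on $X$.

Consequently $\nu$ is an integer-valued step function, supported in $[-1,1]$, with total variation at most $16^K+2m+4\le2(m+d)$. Let the $x_j$ be the points of its downward jumps and the $y_j$ the points of its upward jumps, each repeated according to the size of the jump. The two collections have the same size, at most $m+d$, and $\nu(u)=\#\{j:x_j>u\}-\#\{j:y_j>u\}$ almost everywhere. Hence
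\[
\sum_jx_j^l-\sum_jy_j^l=l\int u^{l-1}\nu(u)\,du=0,\qquad1\le l\le m .
\]
On $I$ the function $\nu$ is constant and equals $\pm1$. So $I$ contains none of the points, and after both collections are ordered, some pair $x_j,y_j$ lies on opposite sides of $I$. For this pair $|x_j-y_j|\ge Kh\ge c\log(d+1)/m$.\qed

\end{document}
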